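\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ri}{\mathcal{R}^\infty}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Risk measures for processes and optional measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract:} We prove that a convex risk measure for bounded c\`adl\`ag processes has a robust representation by optional measures if and only if it is continuous from above with respect to pointwise convergence. This settles a conjecture of Penner and R\'eveillac, who obtained the representation under the stronger assumption of continuity from below. More generally, we determine for arbitrary families of stopping times when the dual variables can be taken free of left or right jumps at all these times. We also decompose every dual variable into one local martingale and one discounting process. Together, these results characterize the risk measures that can be described by general, by left-continuous, and by continuous discounting.

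\medskip
\noindent\textit{Key words:} Convex risk measures for processes, Robust representation, Optional measures, Fatou property, Discounting ambiguity, Model ambiguity.

\noindent\textit{AMS 2010 subject classification:} Primary: 60G07; Secondary: 91B30, 46A20, 60G40.}

\section{Introduction}

A risk measure for processes assigns a capital requirement to a cumulated cash flow, and so it takes into account when the payments are made. In discrete time, Acciaio, F\"ollmer and Penner \cite{afp} showed that such a functional is continuous from above exactly when it is a penalized worst case over probabilistic models and discounting processes. This places the cash subadditive risk measures of \cite{er} in a general framework. Penner and R\'eveillac \cite{pr} set out to obtain the same description in continuous time. Their approach is to represent the risk measure by optional measures, and then to split each optional measure into a local martingale and a discounting process.

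The first of these two steps remained incomplete. The duality theorem of Cheridito, Delbaen and Kupper \cite{cdk} involves \emph{pairs} of measures, one of which acts on the left limits of the cash flow. It is shown in \cite[Theorem 5.6]{pr} that optional measures suffice if the risk measure is continuous from \emph{below} with respect to pointwise convergence. This assumption is restrictive: it fails even for the value of an optimal stopping problem. The weaker property of continuity from \emph{above} is necessary, and it is conjectured after \cite[Lemma 5.4]{pr} that it is also sufficient.

Our main result, Theorem~\ref{main}, proves this conjecture on an arbitrary filtered probability space satisfying the usual conditions. We deduce it from a more general statement, Theorem~\ref{general}. Whether a risk measure needs dual variables that jump at a given stopping time can be tested on one monotone sequence of perturbations. We show that all jumps which can be avoided one at a time can be avoided simultaneously, at an arbitrarily small cost in penalty.

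The closest earlier work concerns bounded continuous functions on a Polish space. There, Delbaen \cite{del1,del2} proved that the Fatou property yields a representation by countably additive measures; see also \cite{nendel}, and \cite{ckt} for results under stronger continuity assumptions. Delbaen exhausts the unwanted part of a compactification by countably many compact sets, removes each of them by a separation argument, and concludes by Baire's theorem. Our Lemma~\ref{avoid} adapts his separation argument. The Baire argument does not carry over, since there are uncountably many predictable times, and moving mass away from some of them may create jumps at others. The new ingredient is Lemma~\ref{small}. By almost minimizing a strictly convex function of the jumps, it produces sets of dual variables whose paths are uniformly close to each other. Passing to a limit along nested sets of small diameter is a familiar device in Banach space geometry, cf.\ \cite{np}.

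We also extend the second step. Optional measures are decomposed in \cite[Theorem 2.1]{kard} and \cite[Theorem 4.2]{pr}, and predictable ones in \cite[Proposition 4.6]{pr}. A pair of measures is then described in \cite[Corollary 6.1]{pr} by two models and two discounting processes. Theorem~\ref{dec} treats the pair as a whole, with one local martingale and one predictable discounting process that may jump from either side. The method here is the classical multiplicative decomposition \cite{iw,jacod}, as used in \cite{kard,pr}; see \cite[Appendix B]{perk} and \cite{song} for its extension beyond the first zero.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:rm} recalls the duality theorem of \cite{cdk}. The decomposition is proved in Section~\ref{sec:dec}. Section~\ref{sec:rep} contains the proof of the conjecture and does not depend on Section~\ref{sec:dec}. In Section~\ref{sec:amb} we translate the results into statements on discounting, and show that their analogue for absolutely continuous discounting is false. A lemma on monotone functions is deferred to the Appendix.

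\section{Preliminaries and notation}\label{sec:prelim}

Let $(\Omega,\F_T,(\F_t)_{t\in[0,T]},\mathbb P)$ satisfy the usual conditions; $\F_0$ need not be trivial. We take $0<T<\infty$. The case of c\`adl\`ag processes on $[0,\infty]$ reduces to this one by a deterministic time change. It is convenient to put $\F_t:=\F_T$ for $t>T$ and $S:=T+1$. Stopping times take values in $[0,\infty]$, and jumps at $\infty$ are zero. Processes are identified up to indistinguishability, and $\int_0^t$ means $\int_{(0,t]}$. We use the general theory of processes as presented in \cite{dm}.

The space of bounded adapted c\`adl\`ag processes on $[0,T]$ is denoted by $\Ri$. An \emph{increasing pair} $a=(a^\pr,a^\op)$ consists of two finite, adapted, right-continuous, non-decreasing processes that are constant on $[T,\infty)$. Here $a^\pr$ is predictable with $a^\pr_0=0$, and $a^\op$ is purely discontinuous with $a^\op_{0-}=0$. We encode the pair by the single process
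\[
\hat a_t:=a^\pr_t+a^\op_{t-},\qquad t\ge0,
\]
whose left and right jumps are
\[
\hat a_t-\hat a_{t-}=\Delta a^\pr_t,\qquad \hat a_{t+}-\hat a_t=\Delta a^\op_t .
\]
The map $a\mapsto\hat a$ is a bijection onto the set of predictable non-decreasing processes $A$ that vanish at $0$ and are constant on $(T,\infty)$. Its inverse is given by $a^\op_t=\sum_{s\le t}(A_{s+}-A_s)$ and $a^\pr=A-a^\op_-$.

Let $\Z_1^d$ be the set of increasing pairs with $\E[\hat a_S]=1$. Each $a\in\Z_1^d$ defines the linear form
\[
a(X):=\E\Big[\int_0^TX_{t-}\,da^\pr_t+\int_{[0,T]}X_t\,da^\op_t\Big],\qquad X\in\Ri .
\]
We write $\Z_1$ for the set of $a\in\Z_1^d$ with continuous $a^\pr$. For such $a$ we have $a(X)=\E[\int_{[0,T]}X_t\,d\hat a_{t+}]$, so $\Z_1$ is the set of normalized \emph{optional measures}, cf.\ \cite[Remark 5.3]{pr}.

Let $\sigma$ be a stopping time, $\eta\in L^\infty$, and $M^\eta_t:=\E[\eta|\F_t]$. The optional and predictable projections of $\eta$ are $M^\eta$ and $M^\eta_-$. Hence
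\begin{equation}\label{proj}
\E[\eta\,\hat a_\sigma]=a\big(M^\eta\ind_{\llbracket0,\sigma\llbracket}\big),\qquad a\in\Z_1^d,
\end{equation}
where the process on the right is restricted to $[0,T]$ and belongs to $\Ri$.

\section{Convex risk measures for processes}\label{sec:rm}

\begin{definition}
A \emph{monetary convex risk measure} is a convex, non-increasing map $\rho:\Ri\to\mathbb R$ with $\rho(0)=0$ and $\rho(X+m\ind_{[0,T]})=\rho(X)-m$ for $m\in\mathbb R$. It is \emph{continuous from above} with respect to a mode of convergence if $\rho(X^n)\to\rho(X)$ for each non-increasing sequence $(X^n)$ that converges to $X\in\Ri$ in this mode.
\end{definition}

Two modes are relevant. \emph{Sup-convergence} means that $\sup_{t\le T}|X^n_t-X_t|\to0$ in probability. \emph{Pointwise convergence} means that, outside one null set, $X^n_t\to X_t$ for all $t\in[0,T]$. For monotone sequences the first implies the second.

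\begin{remark}
The wording of \cite[Definition 5.1]{pr} could also be read as allowing the null set to depend on $t$. Continuity from above would then be a stronger assumption, so the conjectured implication follows from Theorem~\ref{main} under either reading. The converse implication requires the reading adopted here. To see this, take $\rho(X)=\E[-X_\tau]$ for a stopping time $\tau\le T$ with atomless law, and $X^n=\ind_{\llbracket\tau,\tau+1/n\llbracket}$.
\end{remark}

We say that a functional $\rho$ is \emph{represented on} $\hat\Z\subseteq\Z_1^d$ if
\begin{equation}\label{rep}
\rho(X)=\sup_{a\in\hat\Z}\big(a(-X)-\gamma(a)\big),\qquad X\in\Ri,
\end{equation}
for a \emph{penalty function} $\gamma:\hat\Z\to[0,\infty]$ with $\inf\gamma=0$. Every such $\gamma$ dominates the convex function
\[
\alpha(a):=\sup_{X\in\Ri}\big(a(-X)-\rho(X)\big)\ge0,\qquad a\in\Z_1^d .
\]
We shall use the following result, \cite[Theorem 3.3]{cdk}, in the form given in \cite[Theorem 5.2]{pr}.

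\begin{theorem}\label{cdk}
A functional $\rho$ is represented on $\Z_1^d$ if and only if it is a monetary convex risk measure that is continuous from above with respect to sup-convergence. In this case one can take $\gamma=\alpha$.
\end{theorem}

\section{Decomposition of pairs of measures}\label{sec:dec}

Let $\C$ be the set of couples $(L,D)$ with the following properties:
\begin{itemize}
\item[1)] $L$ is a non-negative c\`adl\`ag local martingale with $\E[L_0]=1$;
\item[2)] $D=1-\hat k\ge0$ for an increasing pair $k$, and $L_SD_S=0$;
\item[3)] $LD$ is of class (D).
\end{itemize}

\begin{theorem}\label{dec}
A pair $a$ belongs to $\Z_1^d$ if and only if there is $(L,D)\in\C$ such that
\begin{equation}\label{aLD}
a^\pr=\int_0^\cdot L_{s-}\,dk^\pr_s,\qquad a^\op=\int_{[0,\cdot]}L_s\,dk^\op_s .
\end{equation}
In this case $L_tD_t=Z_t:=\E[\hat a_S|\F_t]-\hat a_t$. The processes $L$ and $D$ are unique on $\llbracket0,\zeta\llbracket$, where
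\[
\zeta:=\inf\{t\ge0\mid Z_{t-}=0\text{ or }Z_{t+}=0\},\qquad Z_{0-}:=1 .
\]
They can be chosen such that $k^\pr$ jumps only where $a^\pr$ does, and $k^\op$ only where $a^\op$ does.
\end{theorem}

If $a^\pr$ is continuous, then $(L,D_+)$ is the decomposition of \cite[Theorem 4.2]{pr}. If $a^\op=0$, then $(L,D)$ is that of \cite[Proposition 4.6]{pr}.

\begin{proof}
For any local martingale $L$ and $D=1-\hat k\ge0$, integration by parts applied to $Lk^\pr$ and $Lk^\op$ gives
\begin{equation}\label{ibp}
L_tD_t=L_0+\int_0^tD_s\,dL_s-\int_0^tL_{s-}\,dk^\pr_s-\int_{[0,t)}L_s\,dk^\op_s .
\end{equation}

\noindent\textbf{Step 1: sufficiency.} Let $(L,D)\in\C$ and define $a$ by \eqref{aLD}. By \eqref{ibp}, $N:=LD+\hat a$ is a non-negative local martingale with $\E[N_0]=1$ and $N_S=\hat a_S$. So $\hat a_S$ is integrable, and $N\le LD+\hat a_S$ is of class (D). Thus $N$ is a martingale, which gives $\E[\hat a_S]=1$ and $LD=Z$.

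\medskip
\noindent\textbf{Step 2: construction of $D$.} Let $a\in\Z_1^d$ and $M_t:=\E[\hat a_S|\F_t]$. The process $Z_+=Z-\Delta a^\op$ is a non-negative c\`adl\`ag supermartingale with $Z_{T+}=0$. Hence $\zeta\le T$, and $Z_+$ vanishes on $\llbracket\zeta,\infty\llbracket$. Since $\E[\hat a_S-\hat a_{\zeta+}]=\E[Z_{\zeta+}]=0$, the process $\hat a$ is constant and $Z$ is zero on $\rrbracket\zeta,\infty\llbracket$.

The predictable projection of $Z$ is ${}^pZ=Z_--\Delta a^\pr\ge0$ for $t>0$. Consider the predictable set
\[
H:=\{{}^pZ=0\}\,\cap\,\rrbracket0,\zeta\rrbracket\ \subseteq\ \{\Delta a^\pr>0\}\cup\llbracket\zeta\rrbracket .
\]
It is thin, and so it is a countable union of graphs of predictable times. At each of them $Z$ has conditional expectation zero. Therefore $Z=0$ on $H$.

Define $d\Lambda^\pr:=\ind_{\{Z_->0\}}Z_-^{-1}da^\pr$ and $d\Lambda^\op:=\ind_{\{Z>0\}}Z^{-1}da^\op$, and put $\hat\Lambda:=\Lambda^\pr+\Lambda^\op_-$. As $\Delta a^\pr\le Z_-$ and $\Delta a^\op\le Z$, the jumps of $\Lambda^\pr$ and $\Lambda^\op$ are at most one, and
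\begin{equation}\label{hazard}
da^\pr=Z_-\,d\Lambda^\pr,\qquad da^\op=Z\,d\Lambda^\op .
\end{equation}
The process $\hat\Lambda$ is finite on $\llbracket0,\zeta\llbracket$, and it is finite everywhere on $\{Z_{\zeta-}>0\}$. With $\Lambda^c$ the continuous part of $\Lambda^\pr$, set
\[
D_t:=e^{-\Lambda^c_t}\prod_{0<s\le t}(1-\Delta\Lambda^\pr_s)\prod_{0\le s<t}(1-\Delta\Lambda^\op_s).
\]
This process is predictable and non-increasing, and $0\le D\le e^{-\hat\Lambda}$. By the exponential formula, $D=1-\hat k$ with
\begin{equation}\label{dk}
dk^\pr=D_-\,d\Lambda^\pr,\qquad dk^\op=D\,d\Lambda^\op .
\end{equation}
In particular $k$ has the asserted jumps.

We claim that $Z=0$ on $\{D=0\}$. If $D_t=0$, then either $\hat\Lambda_t=\infty$ or one of the factors vanishes. In the first case $t\ge\zeta$ and $Z_{\zeta-}=0$, so $\zeta\in H$. If $\Delta\Lambda^\pr_s=1$ for some $s\le t$, then $s\in H$. If $\Delta\Lambda^\op_s=1$ for some $s<t$, then $Z_{s+}=0$. In all three cases $Z_t=0$.

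\medskip
\noindent\textbf{Step 3: construction of $L$.} On an interval starting at $0$ on which $\hat\Lambda$ is finite, the equation
\begin{equation}\label{linear}
Y_t=Y_0-\int_0^tY_{s-}\,d\Lambda^\pr_s-\int_{[0,t)}Y_s\,d\Lambda^\op_s
\end{equation}
has at most one solution with left and right limits for given $Y_0$. Indeed, by iteration the difference of two solutions is bounded on $[0,t]$ by $c\,\hat\Lambda_t^m/m!$ for every $m$.

For $n\ge2$ let $I_n:=\{D>1/n\}$. This is a predictable set whose sections are intervals starting at $0$. Consider the local martingale
\[
L^n:=M_0+\int_0^\cdot\ind_{I_n}D^{-1}\,dM .
\]
By \eqref{ibp}, \eqref{hazard} and \eqref{dk}, the process $L^nD-Z$ solves \eqref{linear} on $I_n$ with initial value $0$. So $L^n=Z/D$ on $I_n$. Outside $I_n$, the process $L^n$ keeps its limit at the right end of $I_n$. Thus $L^n$ is a non-negative supermartingale with $\E[L^n_0]=1$.

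Doob's maximal and upcrossing inequalities hold uniformly in $n$. They show that the paths of $Z/D$ are bounded on $\{D>0\}=\bigcup_nI_n$ and have a limit at the right end of this interval. Let $L:=Z/D$ on $\{D>0\}$, and let $L$ equal this limit afterwards. Then $L$ is c\`adl\`ag and $L^n\to L$ pointwise. For $\kappa_m:=\inf\{t\mid L_t>m\}$ we have $L^n_{t\wedge\kappa_m}\le m+L_{\kappa_m}$, and this bound is integrable by Fatou's lemma. By dominated convergence, $L^{\kappa_m}$ is a martingale. This proves 1).

By Step 2, $LD=Z$ everywhere. Since $Z_S=0$ and $0\le Z\le M$, properties 2) and 3) follow. Finally, \eqref{hazard} and \eqref{dk} give \eqref{aLD}.

\medskip
\noindent\textbf{Step 4: uniqueness.} Any $(L',D')\in\C$ associated with $a$ satisfies $L'D'=Z$ by Step 1. On $\llbracket0,\zeta\llbracket$ we can therefore divide the differentials in \eqref{aLD} by $L'_-$ and $L'$. This shows that $D'$ solves \eqref{linear} there with initial value $1$, as does $D$. Hence $D'=D$ and $L'=L$ on $\llbracket0,\zeta\llbracket$.
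\end{proof}

\section{Robust representation by optional measures}\label{sec:rep}

We start with the test for a single time. To a predictable time $\theta>0$ with announcing sequence $(\theta_n)$, and to a stopping time $\tau$, we attach the non-increasing sequences in $\Ri$
\begin{equation}\label{tests}
Y^n:=\ind_{\llbracket\theta_n,\theta\llbracket},\qquad\text{respectively}\qquad Y^n:=\ind_{\llbracket\tau,\tau+1/n\llbracket}.
\end{equation}
By \eqref{proj}, for every $b\in\Z_1^d$ the numbers $b(Y^n)$ decrease to
\begin{equation}\label{j}
j(b):=\E[\Delta b^\pr_\theta],\qquad\text{respectively}\qquad j(b):=\E[\Delta b^\op_\tau].
\end{equation}

\begin{definition}
A risk measure $\rho$ is \emph{insensitive before} $\theta$ (respectively \emph{insensitive at} $\tau$) if, for the corresponding sequence in \eqref{tests},
\[
\rho(X+mY^n)\to\rho(X)\qquad\text{for all }X\in\Ri,\ m\ge0 .
\]
In the first case this is required for one announcing sequence.
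\end{definition}

For $a^n,a\in\Z_1^d$ we write $a^n\Rightarrow a$ if, almost surely, $\hat a^n_t\to\hat a_t$ for all $t\in[0,S]$. The conjecture of \cite{pr} is the implication from 2 to 1 in the following theorem.

\begin{theorem}\label{main}
For a functional $\rho$ on $\Ri$ the following are equivalent:
\begin{enumerate}
\item $\rho$ is represented on the set $\Z_1$ of normalized optional measures.
\item $\rho$ is a monetary convex risk measure, continuous from above with respect to pointwise convergence.
\item $\rho$ is a monetary convex risk measure, and $\rho(X)\le\liminf_n\rho(X^n)$ for every uniformly bounded sequence $(X^n)$ converging pointwise to $X\in\Ri$.
\item $\rho$ is a monetary convex risk measure, continuous from above with respect to sup-convergence and insensitive before every predictable time $\theta>0$.
\end{enumerate}
In this case one can take $\gamma=\alpha$. Moreover, for each $a\in\Z_1^d$ with $\alpha(a)<\infty$ there are $a^n\in\Z_1$ with $a^n\Rightarrow a$ and $\alpha(a^n)\to\alpha(a)$.
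\end{theorem}

\begin{remark}
Under continuity from below, $\alpha$ is infinite outside $\Z_1$; this is how \cite[Theorem 5.6]{pr} is proved. Under the assumptions of Theorem~\ref{main} this is no longer true. For instance, $\rho(X)=\sup_{\tau\le T}\E[-X_\tau]$ is represented on $\Z_1$, but the form $X\mapsto\E[X_{T-}]$ has penalty zero. The sequence $-\ind_{[T-T/n,T)}\nearrow0$ shows that this $\rho$ is not continuous from below.
\end{remark}

Theorem~\ref{main} is a case of the next result. Given any family $\Theta$ of strictly positive predictable times and any family $\T$ of stopping times, put
\[
\Z(\Theta,\T):=\big\{a\in\Z_1^d\mid\Delta a^\pr_\theta=0\text{ a.s.\ for each }\theta\in\Theta,\ \ \Delta a^\op_\tau=0\text{ a.s.\ for each }\tau\in\T\big\}.
\]

\begin{theorem}\label{general}
Let $\rho$ be a monetary convex risk measure, continuous from above with respect to sup-convergence. The following are equivalent:
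\begin{enumerate}
\item $\rho$ is represented on $\Z(\Theta,\T)$.
\item $\rho$ is insensitive before every $\theta\in\Theta$ and at every $\tau\in\T$.
\item For each $a\in\Z_1^d$ with $\alpha(a)<\infty$ there are $a^n\in\Z(\Theta,\T)$ with $a^n\Rightarrow a$ and $\alpha(a^n)\to\alpha(a)$.
\end{enumerate}
In this case one can take $\gamma=\alpha$.
\end{theorem}

The proof rests on three lemmas, in which $\rho$ is as in Theorem~\ref{general}. We equip $\Z_1^d$ with the metric
\[
d(a,b):=\E\Big[\sup_{t\le S}|\hat a_t-\hat b_t|\Big].
\]

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $a^n\Rightarrow a$, then $(\hat a^n_S)$ is uniformly integrable, $a^n(X)\to a(X)$ for all $X\in\Ri$, and $\alpha(a)\le\liminf_n\alpha(a^n)$.
\item The space $(\Z_1^d,d)$ is complete, and $\alpha$ is lower semicontinuous on it.
\item For each $a\in\Z_1^d$ there are stopping times $\sigma_1,\sigma_2,\dots$ such that, with
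\[
W_n(a):=\big\{b\in\Z_1^d\mid\E|\hat b_{\sigma_i}-\hat a_{\sigma_i}|<1/n\text{ for }i\le n\big\},
\]
every sequence $b^n\in W_n(a)$ has a subsequence with $b^{n_l}\Rightarrow a$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Since all expectations equal one, $\hat a^n_S\to\hat a_S$ in $L^1$ by Scheff\'e's lemma. For a c\`adl\`ag function $f$ on $[0,T]$, consider the pathwise integral
\[
\int_0^Tf_{t-}\,da^{n,\pr}_t+\int_{[0,T]}f_t\,da^{n,\op}_t .
\]
It is bounded by $\|f\|_\infty\hat a^n_S$, and it equals $\hat a^n_s$ if $f$ is the restriction of $\ind_{[0,s)}$, $s\in[0,S]$. These restrictions span a uniformly dense subspace of the c\`adl\`ag functions. Hence, almost surely, the integrals converge for all $f$ to those for $a$. Uniform integrability gives $a^n(X)\to a(X)$, and the last claim follows from the definition of $\alpha$.

2. A Cauchy sequence has a subsequence along which the processes $\hat a^n$ converge uniformly, almost surely and in $L^1$. The limit is predictable, non-decreasing, zero at $0$, constant on $(T,\infty)$, and has expectation one at $S$. So it is of the form $\hat a$ with $a\in\Z_1^d$. Lower semicontinuity follows from part 1 by passing to subsequences.

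3. Enumerate $S$, the rationals in $[0,S]$, and a sequence of stopping times exhausting the jumps of $a^\pr+a^\op$. Along a diagonal subsequence, $\hat b^n_{\sigma_i}\to\hat a_{\sigma_i}$ a.s.\ for all $i$. Monotonicity extends the convergence to all continuity points of $\hat a$.
\end{proof}

A \emph{cell} is a non-empty set of the form
\begin{equation}\label{cell}
U=\big\{b\in\Z_1^d\mid\alpha(b)<c,\ \ \E|\hat b_{\sigma_i}-\xi_i|<r_i\text{ for }i=1,\dots,l\big\},
\end{equation}
with finite constants $c,r_i$, stopping times $\sigma_i$, and $\xi_i\in L^1$. Cells are convex. If $a$ lies in a cell $U$, then $U\cap W_n(a)$ is a cell containing $a$.

The next lemma removes a single jump approximately. Its proof follows \cite{del1}.

\begin{lemma}\label{avoid}
Let $\rho$ be insensitive before $\theta$, or at $\tau$, and let $j$ be the corresponding functional in \eqref{j}. Then $\inf_Uj=0$ for every cell $U$.
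\end{lemma}

\begin{proof}
Let $U$ be given by \eqref{cell}, and fix $a\in U$. Since $\alpha$ is convex and $j$ is affine, the set
\[
\Gamma:=\big\{(\hat b_{\sigma_1},\dots,\hat b_{\sigma_l},r,s)\mid b\in\Z_1^d,\ r\ge\alpha(b),\ s\ge j(b)\big\}\subseteq(L^1)^l\times\mathbb R^2
\]
is convex. It suffices to show that its norm closure contains $(\hat a_{\sigma_1},\dots,\hat a_{\sigma_l},\alpha(a),0)$.

Suppose not. By the Hahn--Banach theorem and \eqref{proj}, there are $X\in\Ri$, $p,q\in\mathbb R$ and $\kappa>0$ such that
\[
b(X)+pr+qs\ge a(X)+p\alpha(a)+\kappa
\]
whenever $b\in\Z_1^d$, $r\ge\alpha(b)$ and $s\ge j(b)$. Necessarily $p,q\ge0$. Since $r\ge0$ and $\alpha(a)<\infty$, we may increase $p$ slightly at the cost of halving $\kappa$. After rescaling we can thus assume $p=1$. Using $b(Y^n)\ge j(b)$ and Theorem~\ref{cdk}, we get for all $n$
\[
-\rho(X+qY^n)=\inf_{b\in\Z_1^d}\big(b(X)+qb(Y^n)+\alpha(b)\big)\ge a(X)+\alpha(a)+\kappa\ge-\rho(X)+\kappa .
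\]
This contradicts insensitivity.
\end{proof}

The third lemma is the key step. It needs some notation for non-decreasing functions $A,B:[0,S]\to[0,\infty)$. Let $K$ be the set of symbols $t-$ for $0<t\le S$ and $t+$ for $0\le t<S$. Write $u_A(t-):=A_t-A_{t-}$ and $u_A(t+):=A_{t+}-A_t$, and define
\[
J(A,B):=\sup_{x\in K}|u_A(x)-u_B(x)|,\qquad\Psi(A):=\sum_{x\in K}h(u_A(x)),\qquad h(u):=\frac{u^2}{1+u}.
\]
Then $0\le\Psi(A)\le A_S$ and $J(A,B)\le A_S\vee B_S$. By Lemma~\ref{appendix} in the Appendix, pointwise convergence $A^n\to A$ implies
\begin{equation}\label{helly}
\limsup_n\Psi(A^n)\le\Psi(A),\qquad\limsup_n\big(\|A^n-A\|_\infty-J(A^n,A)\big)\le0 .
\end{equation}

\begin{lemma}\label{small}
Every cell contains cells of arbitrarily small $d$-diameter.
\end{lemma}

\begin{proof}
Fix a cell $U$ and $\eps>0$. The proof has three steps.

\medskip
\noindent\textbf{Step 1: control of the total mass.} Pick $a^0\in U$ and $N>0$ with $\E[(\hat a^0_S-N)^+]\le\eps$. After intersecting $U$ with $\{b\mid\E|\hat b_S-\hat a^0_S|<\eps\}$, we may assume that
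\begin{equation}\label{tail}
\E[(\hat b_S-N)^+]\le2\eps\qquad\text{for all }b\in U .
\end{equation}

\noindent\textbf{Step 2: almost minimizers have almost the same jumps.} Put $\Phi(b):=\E[\Psi(\hat b)]\in[0,1]$. Since $h(u)=u-1+(1+u)^{-1}$, we have
\[
h(u)+h(v)-2h\Big(\frac{u+v}2\Big)=\frac{(u-v)^2}{(1+u)(1+v)(2+u+v)},\qquad u,v\ge0 .
\]
Let $a,b\in U$ and $C:=(2+4N)^3$. On the event $\{\hat a_S\vee\hat b_S\le2N\}$ this identity yields
\[
J(\hat a,\hat b)^2\le C\Big(\Psi(\hat a)+\Psi(\hat b)-2\Psi\Big(\frac{\hat a+\hat b}2\Big)\Big),
\]
and the right-hand side is non-negative on all of $\Omega$. On the complementary event,
\[
J(\hat a,\hat b)\le\hat a_S\vee\hat b_S\le2(\hat a_S-N)^++2(\hat b_S-N)^+ .
\]
The Cauchy--Schwarz inequality and \eqref{tail} therefore give
\[
\E[J(\hat a,\hat b)]\le\Big(C\Big(\Phi(a)+\Phi(b)-2\Phi\Big(\frac{a+b}2\Big)\Big)\Big)^{1/2}+8\eps .
\]
Let $\lambda:=\inf_U\Phi+\eps^2/(2C)$. As $U$ is convex, $\Phi((a+b)/2)\ge\inf_U\Phi$. Hence
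\begin{equation}\label{jumps}
\E[J(\hat a,\hat b)]\le9\eps\qquad\text{for all }a,b\in U\text{ with }\Phi(a)<\lambda,\ \Phi(b)<\lambda .
\end{equation}

\noindent\textbf{Step 3: localization.} Fix $a\in U$ with $\Phi(a)<\lambda$. We claim that, for some $n$, every $b\in U\cap W_n(a)$ satisfies $d(a,b)\le10\eps$. This cell then has diameter at most $20\eps$, which proves the lemma.

If the claim fails, Lemma~\ref{basic} provides $b^n\in U$ with $b^n\Rightarrow a$ and $d(a,b^n)>10\eps$. By \eqref{helly}, the random variables
\[
\big(\Psi(\hat b^n)-\Psi(\hat a)\big)^+\qquad\text{and}\qquad\big(\|\hat b^n-\hat a\|_\infty-J(\hat b^n,\hat a)\big)^+
\]
tend to zero almost surely. They are dominated by the uniformly integrable sequence $\hat b^n_S+\hat a_S$, so they tend to zero in $L^1$. The first convergence shows that $\Phi(b^n)<\lambda$ for large $n$. The second one and \eqref{jumps} then give $\limsup_nd(a,b^n)\le9\eps$, a contradiction.
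\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Assume 1, and let $(Y^n)$ be a sequence \eqref{tests} attached to a time in $\Theta$ or in $\T$. For $a\in\Z(\Theta,\T)$ we have $a(Y^n)\to0$, so that
\[
\liminf_n\rho(X+mY^n)\ge a(-X)-\gamma(a).
\]
Taking the supremum over $a$ and using monotonicity gives 2.

Assume 2, and fix $a$ with $\alpha(a)<\infty$ and $n\in\mathbb N$. Starting from the cell
\[
V_0:=\{\alpha<\alpha(a)+1/n\}\cap W_{2n}(a),
\]
use Lemma~\ref{small} to choose cells $V_0\supseteq V_1\supseteq\cdots$ such that $V_i$ has diameter at most $2^{-i}$ for $i\ge1$. By completeness there is $a^n\in\Z_1^d$ with
\[
d(a^n,b)\le2^{-i}\qquad\text{for all }b\in V_i,\ i\ge1 .
\]
As $a^n$ lies in the $d$-closure of $V_0$, we have $a^n\in W_n(a)$ and $\alpha(a^n)\le\alpha(a)+1/n$.

The construction of $a^n$ did not involve $\Theta$ or $\T$. Now let $j$ be the functional \eqref{j} attached to \emph{any} time in one of these families. Since $|j(a^n)-j(b)|\le2d(a^n,b)$, Lemma~\ref{avoid} gives
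\[
j(a^n)\le\inf_{V_i}j+2^{1-i}=2^{1-i}\qquad\text{for all }i\ge1 .
\]
Thus $j(a^n)=0$, and $a^n\in\Z(\Theta,\T)$. By Lemma~\ref{basic}, along a subsequence $a^n\Rightarrow a$ and $\alpha(a^n)\to\alpha(a)$. This proves 3.

Finally, 3 implies 1 with $\gamma=\alpha$, by Theorem~\ref{cdk} and part 1 of Lemma~\ref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume 1. Then $\rho$ is a monetary convex risk measure. By dominated convergence, each $a\in\Z_1$ is continuous along uniformly bounded pointwise convergent sequences. This gives 3, and 3 implies 2 by monotonicity.

If 2 holds, then $\rho$ is continuous from above with respect to sup-convergence. Also $\ind_{\llbracket\theta_n,\theta\llbracket}\searrow0$ pointwise for each predictable time $\theta>0$. So 4 holds.

Assume 4, and let $\Theta$ consist of all strictly positive predictable times. The jumps of a predictable c\`adl\`ag process are exhausted by predictable times, so $\Z(\Theta,\emptyset)=\Z_1$. Theorem~\ref{general} now gives 1 and the last two assertions.
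\end{proof}

\section{Model and discounting ambiguity}\label{sec:amb}

For $(L,D)\in\C$ let $a^{L,D}\in\Z_1^d$ be the pair \eqref{aLD}. As in \cite{pr}, we regard $L$ as a model and $D$ as a discounting process. We ask for which classes $\C'\subseteq\C$ one has
\begin{equation}\label{repLD}
\rho(X)=\sup_{(L,D)\in\C'}\big(a^{L,D}(-X)-\alpha(a^{L,D})\big),\qquad X\in\Ri .
\end{equation}

\begin{corollary}\label{three}
Let $\rho$ be a monetary convex risk measure.
\begin{enumerate}
\item Formula \eqref{repLD} holds with $\C'=\C$ if and only if $\rho$ is continuous from above with respect to sup-convergence.
\item It holds with the class of couples for which $D$ is left-continuous if and only if $\rho$ is continuous from above with respect to pointwise convergence. For these couples
\[
a^{L,D}(-X)=\E\Big[\int_{[0,T]}X_tL_t\,dD_{t+}\Big].
\]
\item It holds with the class of couples for which $D$ is continuous on $[0,T]$ if and only if $\rho(X^n)\to\rho(X)$ for every non-increasing sequence $X^n\ge X$ such that, almost surely, $X^n_t\to X_t$ for $t=T$ and for all but countably many $t<T$. For these couples
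\[
a^{L,D}(-X)=\E\Big[\int_0^TX_tL_t\,dD_t-X_TL_TD_T\Big].
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The two formulas follow from \eqref{aLD} and $L_TD_{T+}=0$. Parts 1 and 2 are obtained by combining Theorem~\ref{dec} with Theorems~\ref{cdk} and~\ref{main}.

In part 3 the condition is necessary by monotone convergence, since $dD$ has no atoms on $[0,T)$. Conversely, the condition implies statement 4 of Theorem~\ref{main}. It also implies insensitivity at every stopping time $\tau$ with values in $[0,T)\cup\{\infty\}$, because $\ind_{\llbracket\tau,\tau+1/n\llbracket}\searrow\ind_{\llbracket\tau\rrbracket}$. By Theorem~\ref{general}, $\rho$ is represented with $\gamma=\alpha$ on the pairs $a\in\Z_1$ for which $a^\op$ jumps only at $T$. For such pairs Theorem~\ref{dec} provides a process $D$ that is continuous on $[0,T]$.
\end{proof}

Part 2 is the continuous time counterpart of the characterization in \cite{afp}. It turns the sufficient condition of \cite[Corollary 6.2]{pr} into a necessary and sufficient one.

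In the BSDE examples of \cite{pr}, ambiguity about interest rates leads to discounting processes of the form $D_t=\exp(-\int_0^t\beta_s\,ds)$. One might expect to characterize this case by replacing countable sets with Lebesgue null sets in part 3. The following example shows that this fails, even without randomness. In particular, graphs of stopping times cannot be replaced by general closed sets in Theorem~\ref{general}.

\begin{example}
Let $\Omega$ be a single point and $T=1$. Split the positions of the binary digits into consecutive blocks, the $n$-th of length $n$. Let $F_n$ be the set of $t\in[0,1)$ whose digits in the $n$-th block vanish, using terminating expansions for dyadic numbers. Then $\ind_{F_n}$ is c\`adl\`ag, and $F_n$ has Lebesgue measure $2^{-n}$.

Let $\mathcal M$ be the set of probability measures $\mu$, carried by finitely many dyadic points of $[0,1)$, such that $\mu(F_n)\ge1/2$ for all $n$. This set contains $\delta_0$. Define
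\[
\rho(X):=\sup_{\mu\in\mathcal M}\mu(-X).
\]
Since $\rho(m(\ind_{F_n}-1/2))\le0$ for all $m>0$, each $a$ with $\alpha(a)<\infty$ satisfies $a(\ind_{F_n})\ge1/2$ for all $n$. Hence no couple $(L,D)$ with $D$ absolutely continuous on $[0,1]$ has finite penalty.

Nevertheless, $\rho(X^i)\to\rho(X)$ whenever a non-increasing sequence $X^i\ge X$ converges to $X$ on a dense set, and in particular if it converges almost everywhere. To see this, fix $\mu\in\mathcal M$ and $\eps>0$. Choose $N$ such that the atoms of $\mu$ have only zero digits beyond block $N$. For each atom $t$ pick a point of convergence $s>t$, so close to $t$ that $X_s<X_t+\eps$ and that $s$ agrees with $t$ in the first $N$ blocks. Then $X^i_s<X_t+\eps$ for some $i$. By right-continuity of this $X^i$, the same inequality holds at a dyadic point $t'\ge s$ that still agrees with $t$ in the first $N$ blocks. By monotonicity it persists for larger $i$.

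Let $\mu'$ be the image of $\mu$ under $t\mapsto t'$. Its atoms have only zero digits beyond some block $N'>N$. Repeating the construction for $\mu$ with $N'$ in place of $N$ gives a measure $\mu''$. We have
\[
\mu'(F_n)=\mu''(F_n)=\mu(F_n)\ \ (n\le N),\qquad\mu''(F_n)=1\ \ (N<n\le N'),\qquad\mu'(F_n)=1\ \ (n>N').
\]
So $(\mu'+\mu'')/2\in\mathcal M$, and $\rho(X^i)\ge\mu(-X)-\eps$ for large $i$. Together with $\rho(X^i)\le\rho(X)$, this proves the claim. By Corollary~\ref{three}, this risk measure is represented by continuous discounting processes, although no absolutely continuous one can occur.
\end{example}

\appendix
\section{Appendix}

We prove the two estimates for monotone functions that were used in Lemma~\ref{small}.

\begin{lemma}\label{appendix}
Let $A^n,A:[0,S]\to[0,\infty)$ be non-decreasing, and let $A^n\to A$ pointwise. Then \eqref{helly} holds.
\end{lemma}

\begin{proof}
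Fix $\delta>0$ and choose $0=t_0<\dots<t_l=S$ such that
\[
m_i:=A_{t_{i+1}-}-A_{t_i+}\le\delta\qquad\text{for all }i<l .
\]
By inserting further points we can arrange that $A$ is continuous at one or both of any two consecutive points. Then $A_{t_{i+1}}-A_{t_i}=u_i+m_i$, where at most one summand of $u_i:=u_A(t_i+)+u_A(t_{i+1}-)$ is non-zero. Thus $\sum_ih(u_i)\le\Psi(A)$.

The function $h$ is increasing and convex with $h(0)=0$, and hence superadditive. Moreover $h'(u)\le2u$. It follows that
\[
\Psi(A^n)\le\sum_ih\big(A^n_{t_{i+1}}-A^n_{t_i}\big)\longrightarrow\sum_ih(u_i+m_i)\le\sum_i\big(h(u_i)+2\delta(u_i+m_i)\big)\le\Psi(A)+2\delta A_S .
\]
Letting $\delta\to0$ gives the first estimate.

For the second, put $e_n:=\max_i|A^n_{t_i}-A_{t_i}|$ and $J_n:=J(A^n,A)$. For $t_i<t<t_{i+1}$,
\begin{align*}
A^n_t&\le A^n_{t_{i+1}-}\le A_{t_{i+1}-}+e_n+J_n\le A_t+\delta+e_n+J_n,\\
A^n_t&\ge A^n_{t_i+}\ge A_{t_i+}-e_n-J_n\ge A_t-\delta-e_n-J_n .
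\end{align*}
So $\|A^n-A\|_\infty-J_n\le\delta+e_n$. Since $e_n\to0$ and $\delta$ is arbitrary, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{afp} B.~Acciaio, H.~F\"ollmer, and I.~Penner. Risk assessment for uncertain cash flows: model ambiguity, discounting ambiguity, and the role of bubbles. \emph{Finance Stoch.}, 16(4):669--709, 2012.

\bibitem{cdk} P.~Cheridito, F.~Delbaen, and M.~Kupper. Coherent and convex monetary risk measures for bounded c\`adl\`ag processes. \emph{Stochastic Process. Appl.}, 112(1):1--22, 2004.

\bibitem{ckt} P.~Cheridito, M.~Kupper, and L.~Tangpi. Representation of increasing convex functionals with countably additive measures. \emph{Studia Math.}, 260:121--140, 2021.

\bibitem{del1} F.~Delbaen. Monetary utility functions on $C_b(X)$ spaces. arXiv:2209.08137, 2022.

\bibitem{del2} F.~Delbaen. Convex increasing functionals on $C_b(X)$ spaces. arXiv:2209.08140, 2022.

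\bibitem{dm} C.~Dellacherie and P.-A.~Meyer. \emph{Probabilities and potential}, and \emph{Probabilities and potential B}. North-Holland, Amsterdam, 1978 and 1982.

\bibitem{er} N.~El~Karoui and C.~Ravanelli. Cash subadditive risk measures and interest rate ambiguity. \emph{Math. Finance}, 19(4):561--590, 2009.

\bibitem{iw} K.~It\^o and S.~Watanabe. Transformation of Markov processes by multiplicative functionals. \emph{Ann. Inst. Fourier}, 15(1):13--30, 1965.

\bibitem{jacod} J.~Jacod. \emph{Calcul stochastique et probl\`emes de martingales}. Lecture Notes in Mathematics 714, Springer, Berlin, 1979.

\bibitem{kard} C.~Kardaras. Num\'eraire-invariant preferences in financial modeling. \emph{Ann. Appl. Probab.}, 20(5):1697--1728, 2010.

\bibitem{np} I.~Namioka and R.~R.~Phelps. Banach spaces which are Asplund spaces. \emph{Duke Math. J.}, 42(4):735--750, 1975.

\bibitem{nendel} M.~Nendel. Lower semicontinuity of monotone functionals in the mixed topology on $C_b$. arXiv:2210.09133, 2022.

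\bibitem{pr} I.~Penner and A.~R\'eveillac. Risk measures for processes and BSDEs. \emph{Finance Stoch.}, 19:23--66, 2015. Statements and numbering refer to arXiv:1304.4853, April 2013.

\bibitem{perk} N.~Perkowski and J.~Ruf. Supermartingales as Radon--Nikodym densities and related measure extensions. \emph{Ann. Probab.}, 43(6):3133--3176, 2015.

\bibitem{song} S.~Song. Local martingale deflators for asset processes stopped at a default time $S^\tau$ or right before $S^{\tau-}$. arXiv:1405.4474, 2014.

\end{thebibliography}
\end{document}
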